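# A sharp blow-up criterion for radial solutions of the Euler–Poincaré equation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth radial solution of the Euler–Poincaré equation on $\mathbb R^d$, $d\ge2$, exists for all positive time if and only if its initial momentum nowhere points inward. Any amount of inward momentum, at any radius, forces finite-time blow-up. This replaces the sufficient conditions of Li–Yu–Zhai and Bauer–Preston–Valletta by a necessary and sufficient one. It is the radial analogue of McKean's theorem for the Camassa–Holm equation. The main tool is an approximate conservation law obtained from a complex Riccati transform.

## 1. Introduction

The Euler–Poincaré equation, also called EPDiff, is
$$
\partial_t\mathbf m+(\mathbf u\cdot\nabla)\mathbf m+(\nabla\mathbf u)^T\mathbf m+(\operatorname{div}\mathbf u)\,\mathbf m=0,\qquad \mathbf m=(1-\Delta)\mathbf u,\qquad x\in\mathbb R^d. \tag{1.1}
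$$
The positive dispersion parameter has been scaled to $1$.

We use the following local theory of Chae and Liu [6]. If $\mathbf u_0\in H^k(\mathbb R^d)$ with $k>d/2+3$, there is a unique maximal classical solution $\mathbf u\in C([0,T^*);H^k)$. Its $H^1$ norm is conserved, and
$$
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|\nabla\mathbf u(t)\|_{L^\infty}\,dt=\infty. \tag{1.2}
$$
A vector field is *radial* if it has the form $u(|x|)\,x/|x|$.

### Previous results

Li, Yu and Zhai [10] gave the first proof of blow-up for $d\ge 2$. They take $\mathbf m_0=\nabla\phi_0$, where $\phi_0\in H^{k'}$ is radial and $k'>d/2+4$. When $d=2$ they also require $\phi_0\in\dot B^0_{1,\infty}$.

- Their main theorem gives blow-up if $\phi_0(0)\ge0$ and $\phi_0\not\equiv0$.
- They prove global existence if $\phi_0$ is nondecreasing in $|x|$.
- They construct some negative $\phi_0$ that lead to blow-up, by evolving certain data with $\phi_0(0)=0$ backward for a short time.

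Bauer, Preston and Valletta [2] proved breakdown for radial data with everywhere nonpositive momentum, by comparison with the Liouville equation. Their method also treats other inertia operators [1, 2, 3]. For $d=2$, Luo, Yin and Zheng [12] allow a swirl supported away from the origin and prove blow-up when the central value of the potential is large enough. Without swirl they recover the criterion of [10]. Data with a one-dimensional structure are treated in [9, 11].

For $d=1$, (1.1) is the integrable Camassa–Holm equation [5], and a sharp criterion is known. McKean [14] showed that a solution breaks down exactly when some positive momentum lies to the left of some negative momentum. See [7] for another proof, and [13] for the removal of an integrability hypothesis. To our knowledge, no necessary and sufficient condition was known for radial solutions of (1.1) in any dimension $d\ge2$.

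### New results

**Theorem 1.** *Let $d\ge2$ and $k>d/2+3$. Let $\mathbf u_0\in H^k(\mathbb R^d)$ be radial, and put $\mathbf m_0=(1-\Delta)\mathbf u_0$. Then*
$$
T^*<\infty\quad\Longleftrightarrow\quad x\cdot\mathbf m_0(x)<0\ \text{ for some }x\in\mathbb R^d .
$$
*If $T^*=\infty$, then $\|\mathbf u(t)\|_{W^{1,\infty}}\le C(1+t)^{-(d-1)/(d+3)}$.*

The main new assertion is the implication "$\Leftarrow$". There is no assumption on the size or location of the negative part, on the number of sign changes, or on low frequencies. The other implication is due to [10] under the hypotheses of that paper. We include a short proof of it that also gives the decay estimate, whose exponent we do not claim is optimal.

**Corollary 2.** *Let $d$, $k$ and $\mathbf u_0$ be as in Theorem 1.*

1. *If $\mathbf m_0=\nabla\phi_0$ with $\phi_0$ radial, the solution is global if and only if $\phi_0$ is nondecreasing in $|x|$.*
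2. *Among radial $H^k$ fields, the data of global solutions form a closed convex cone with empty interior. Hence blow-up occurs for an open dense set of radial data.*

Part 1 contains the main theorem of [10], because a nonzero $\phi_0$ that vanishes at infinity and has $\phi_0(0)\ge0$ cannot be nondecreasing. It also shows that the global solutions found in [10] are the only ones in that class.

For example, $\phi_0=-(1+c|x|^2)e^{-|x|^2}$ gives a global solution exactly when $0\le c\le1$. For every $c$, this datum has $\phi_0(0)=-1$ and momentum that is positive somewhere. So it satisfies neither of the blow-up conditions of [10] and [2].

### Outline

Suppose that a global solution has an interval of negative momentum, and let $\Gamma(t)$ be the trajectory of a particle inside it. A Jacobian estimate shows that the particle must escape quickly:
$$
\Gamma(T)\ge c\,(T/\log T)^{1/d}.
$$
The difficulty is to exclude that outgoing waves carry it along at this rate. In Sections 4 and 5 we construct a nonnegative density that is conserved up to an error caused by the radial geometry, and we absorb the error into the outward flux of the density. This gives $\Gamma(T)^{1-\varepsilon}\le C\,T^{1/(d+1)}\log T$ for every $\varepsilon\in(0,1)$, a contradiction.

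Several ingredients have precedents.

- The integrals $A,B$ of Section 2 are radial versions of the exponentially weighted quantities in [14, 4]. They are built from the Bessel Green's function used in [2].
- Lemma 4(iv) localizes the monotonicity formula of [10].
- The invariant $\int\sqrt{|m|}$ and ratios of Jacobians are used in one dimension; see [13].
- The Riccati transform is modeled on the Lax pair of [5]. Its use in a weighted flux estimate is in the spirit of the local smoothing argument of Killip and Vişan [8].

Throughout, $n=d-1\ge1$, and a prime on a function of $(r,t)$ denotes $\partial_r$. Constants $C,c>0$ may depend on $d$ and $\mathbf u_0$, but not on $r$ or $t$.

## 2. The radial equation

By uniqueness and $O(d)$ invariance, the solution stays radial. Write $\mathbf u=u(r,t)x/r$ and $\mathbf m=m(r,t)x/r$ with $r=|x|$, and let
$$
v=\operatorname{div}\mathbf u=u'+\frac nr u .
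$$
Then (1.1) becomes
$$
m=u-v',\qquad m_t+(um)'+vm=0. \tag{2.1}
$$
By Sobolev embedding, $u$ is $C^3$ in $r$ and $m$ is $C^1$ in $(r,t)$. These functions and derivatives are bounded on compact time intervals, and $u=m=0$ at $r=0$. Conservation of the $H^1$ norm and the inequality $u(r)^2\le2\int_r^\infty|uu'|$ give
$$
|u(r,t)|\le Cr^{-n/2}. \tag{2.2}
$$

Write $\dot f=f_t+uf'$, so that $\dot m=-(u'+v)m$. Let $\gamma(y,t)$ be the flow, defined by $\gamma_t=u(\gamma,t)$ and $\gamma(y,0)=y$. Its Jacobian in $\mathbb R^d$ is $J=\gamma^n\gamma_y/y^n>0$, and
$$
\partial_t\log J=v(\gamma,t),\qquad m(\gamma,t)\,\gamma_y\,J=m_0(y). \tag{2.3}
$$
In particular, the sign of $m$ is transported.

Using the modified Bessel functions, define
$$
a=r^{d/2}I_{d/2}(r),\quad b=r^{d/2}K_{d/2}(r),\quad \alpha=r^{-n}a,\quad\beta=r^{-n}b,\quad\sigma=a'/a .
$$
We need the following standard facts. The positive functions $a,b$ solve $z''-\frac nrz'=z$, and they satisfy $a'>0>b'$ and $a'b-ab'=r^n$. Moreover:

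- On $(0,1]$ we have $\alpha\asymp r$ and $\sigma\asymp1/r$, and $b$ has a finite positive limit $b(0)$.
- On $[1,\infty)$ we have $\alpha\asymp r^{-n/2}e^r$, $\beta\asymp r^{-n/2}e^{-r}$, $|b'|\asymp b$ and $\sigma=1+O(1/r)$.

The function $\sigma$ solves $\sigma'=1-\sigma^2+n\sigma/r$. It starts from $+\infty$, and $\sigma'>0$ wherever $\sigma=1$, so $\sigma>1$ everywhere. Consequently
$$
(r^{-n}\sigma)'=-r^{-n}(\sigma^2-1),\qquad 0<(\sigma(r)^2-1)\,\alpha(r)\int_r^\infty\frac{ds}{\alpha(s)}\le C\max(r^{-1},r^{-2}). \tag{2.4}
$$

For $z=a$ or $z=b$ we have $(z'u-zv)'=zm$. Hence
$$
A:=\int_0^r am\,ds=a'u-av,\qquad B:=\int_r^\infty bm\,ds=bv-b'u .
$$
Set $X=A/a$. Direct computation gives
$$
X=\sigma u-v,\qquad X'+\sigma X=m, \tag{2.5}
$$
$$
u=\beta A+\alpha B,\qquad (u/\alpha)'=-X/\alpha,\qquad (u/\beta)'=r^nB/b^2. \tag{2.6}
$$
As $r\to0$, we have $u/\beta\to0$ and $u/\alpha=bX+B\to B(0,t)$.

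**Lemma 3.** *We have $\dot A\ge A^2/(2a)$ for $r>0$ and $\dot B\le-B^2/(2b)$ for $r\ge0$. If $T^*=\infty$, then $B\ge0$ everywhere.*

*Proof.* By (2.1) and integration by parts,
$$
\dot A=\int_0^r(a'u-av)m=\int_0^r\frac{AA'}a=\frac{A^2}{2a}+\int_0^r\frac{a'A^2}{2a^2},
$$
$$
\dot B=\int_r^\infty(b'u-bv)m=\int_r^\infty\frac{BB'}b=-\frac{B^2}{2b}+\int_r^\infty\frac{b'B^2}{2b^2}.
$$
The boundary terms at $0$ and $\infty$, respectively, vanish because $m$ is bounded. Both inequalities follow from $a'>0>b'$.

In particular, $\dot B\le-B^2/(2b(0))$. A negative value of $B$ would therefore reach $-\infty$ in finite time along its trajectory, which is impossible for a global solution. ∎

## 3. Estimates when $B\ge0$

Put
$$
\theta=\frac1{1+t},\qquad U=u+\theta,\qquad X^*(r,t)=\frac1{a(r)}\max_{0\le s\le r}|A(s,t)| .
$$

**Lemma 4.** *Suppose that $B\ge0$ on $[0,\infty)\times[0,T^*)$. Then:*

1. *(i) $u\ge0$, $\ B(0,t)\le C\theta$, and $\min_{[0,r]}A\ge-C\theta\,a(r)$;*
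2. *(ii) $X^*+|v|+|u'|\le CU$ for $r\ge1$;*
3. *(iii) $X^*\le C\theta^{3/4}$ for $0<r\le1$;*
4. *(iv) $\int_0^\ell u\,dr\le C\ell^2\theta$ for all $\ell\ge1$.*

*Proof.* (i) By (2.6), $u/\beta$ is nondecreasing. So $u\ge0$ and all particles move outward. The bound on $B(0,t)$ follows from Lemma 3 at $r=0$.

Suppose $A(r,t)<0$, and write $r=\gamma(y,t)$. By Lemma 3, $A$ is negative on this trajectory at all earlier times. The trajectory also stays in $[y,r]$ during those times. Hence
$$
\frac1{|A(r,t)|}\ge\frac1{|A(y,0)|}+\frac t{2a(r)} .
$$
Since $a'>a$, we have $|A(y,0)|\le C\int_0^ra\le C\min(r,1)\,a(r)$. Therefore
$$
X(r,t)\ge-C\min(r,\theta). \tag{3.1}
$$
As $a$ is increasing, this completes the proof of (i).

(ii) By (2.6), $A\le u/\beta$, and the right side is nondecreasing. With (i) this gives
$$
X^*\le\frac u{\alpha b}+C\theta. \tag{3.2}
$$
For $r\ge1$ we have $\alpha b\asymp1$ and $\sigma\le C$. Now use $v=\sigma u-X$ and $u'=v-nu/r$.

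(iii) By (2.6) and (3.1), for $r\le1$,
$$
\frac u\alpha=B(0,t)-\int_0^r\frac X\alpha\,ds\le C\theta+C\int_0^1\frac{s^{1/4}\theta^{3/4}}s\,ds\le C\theta^{3/4}.
$$
Insert this in (3.2).

(iv) Since $vm=\frac12(u^2-v^2)'+nu^2/r$, equation (2.1) reads $m_t+\Phi'=-nu^2/r$, where
$$
\Phi=um+\frac{u^2-v^2}2=\frac32u^2+\frac12(u')^2-\frac{n^2u^2}{2r^2}-(uv)' .
$$
Note that $\Phi(0,t)=-v(0,t)^2/2$, and that $v(0,t)=d\,u'(0,t)\ge0$.

Let $f=(1+r^2/\ell^2)^{-2}$ and $M(t)=\int_0^\infty fm\,dr$. Integration by parts gives
$$
M=v(0,t)+\int_0^\infty\Big(f-f''+\frac nrf'\Big)u\,dr,
$$
$$
\frac{dM}{dt}=-\frac{v(0,t)^2}2+\frac12\int_0^\infty f'\big(3u^2+(u')^2\big)\,dr-\int_0^\infty\Big(nf-nf''+\frac r2f'''+\frac{n^2}{2r}f'\Big)\frac{u^2}r\,dr .
$$
We have $f'\le0$ and $|f'|/r+|f''|+r|f'''|\le C\ell^{-2}f$. Hence there is $\ell_0=\ell_0(d)\ge1$ such that, for $\ell\ge\ell_0$,
$$
\frac12\int_0^\infty fu\le M\le v(0,t)+2\int_0^\infty fu,\qquad \frac{dM}{dt}\le-\frac12\Big(v(0,t)^2+\int_0^\infty\frac{fu^2}r\Big).
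$$
Since $\int_0^\infty fr\,dr=\ell^2/2$, the Cauchy–Schwarz inequality gives $dM/dt\le-M^2/(8\ell^2)$. Also $M(0)\le C\ell$, so $M(t)\le C\ell^2\theta$. As $f\ge1/4$ on $[0,\ell]$, this proves (iv) for $\ell\ge\ell_0$. The case $1\le\ell<\ell_0$ follows from the case $\ell=\ell_0$. ∎

### Global existence and decay when $m_0\ge0$

Suppose $m_0\ge0$. Then $m,A,B\ge0$ by (2.3), so Lemma 4 applies. By (2.6),
$$
0\le X\le \frac{u}{\alpha b},\qquad 0\le \frac u\alpha\le B(0,t)\le C\theta .
$$
Since $u'=(\sigma-n/r)u-X$, we obtain $u/r+|u'|\le C\theta$ for $r\le1$, and $|u'|\le Cu$ for $r\ge1$. Together with (2.2), this bounds $\nabla\mathbf u$ uniformly. So $T^*=\infty$ by (1.2).

For $r\ge1$, the bound $|u'|\le Cu$ and Lemma 4(iv) give $u(r)\le C\int_r^{r+1}u\le Cr^2\theta$. Therefore
$$
u+|u'|\le C\min(r^2\theta,r^{-n/2})\le C\theta^{\,n/(n+4)}\qquad(r\ge1).
$$
With the estimate for $r\le1$, this is the decay stated in Theorem 1.

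It remains to show that $T^*=\infty$ forces $m_0\ge0$. **In Sections 4–6 we assume $T^*=\infty$.** By Lemma 3, all conclusions of Lemma 4 then hold.

## 4. A complex Riccati transform

Fix $\mu\ge1$. *From now on, the constants $C,c$ are also independent of $\mu$.* At each time, let $\xi$ be the complex solution of
$$
\xi'+\sigma\xi+i\mu r^n\xi^2=m \tag{4.1}
$$
that is bounded at the origin. Define
$$
h=i\mu r^n\xi=p+iq\quad(p,q\text{ real}),\qquad D=X-\xi .
$$
By (2.5),
$$
D'+\sigma D=h\xi,\qquad\text{that is,}\qquad \xi=X-\frac{i\mu}{a}\int_0^r a\,s^n\xi^2\,ds. \tag{4.2}
$$

To construct $\xi$, let $t$ range over a compact interval. For small $\delta$, the right side of the integral equation is a contraction on a ball of $C([0,\delta];\mathbb C)$. Its fixed point is $C^1$ in $t$ with values in that space, because $X$ is. We continue it in $r$ by (4.1). The bound in Lemma 5(i) below is proved on the interval of existence, and it shows that $\xi$ exists for all $r>0$.

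Since $m$ is $C^1$, the derivatives $\xi_t,\xi_r,\xi_{rr},\xi_{rt}$ exist and are continuous for $r>0$. For fixed $\mu$, and locally uniformly in $t$,
$$
\xi=O(r),\qquad \xi_r,\ \xi_t=O(1),\qquad D=O(r^d)\qquad\text{as }r\to0. \tag{4.3}
$$

**Lemma 5.**

1. *(i) $p\ge0$, $\ |\xi|\le3X^*$, $\ |D|\le3X^*$, and $\operatorname{Re}D\ge-C\theta$.*
2. *(ii) $|D|\le C\mu r^d\theta^{3/2}$ for $r\le1$.*
3. *(iii) If $0<r_1<r_2$ and $m(\cdot,t)\le0$ on $[r_1,r_2]$, then $\operatorname{Re}\xi(r_2,t)\le\big(\mu\int_{r_1}^{r_2}r^n\,dr\big)^{-1}$.*

*Proof.* (i) Write $a\xi=Z_1-iZ_2$ with $Z_1,Z_2$ real. Then $p=\mu Z_2/\alpha$ and $Z_1(0)=Z_2(0)=0$. Equation (4.1) becomes
$$
Z_1'+2pZ_1=am=A',\qquad Z_2'=\frac\mu\alpha\,(Z_1^2-Z_2^2). \tag{4.4}
$$
The second equation gives $Z_2'+pZ_2\ge0$. Hence $Z_2\ge0$ and $p\ge0$. The first equation gives
$$
a\operatorname{Re}D=A-Z_1=\int_0^rA(s)\,2p(s)\,e^{-2\int_s^rp}\,ds .
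$$
This is the integral of $A$ against a nonnegative measure of mass at most $1$. So $\operatorname{Re}D\ge-C\theta$ by Lemma 4(i). It also follows that $|A-Z_1|\le aX^*$ and $\max_{[0,r]}|Z_1|\le2aX^*$.

By (4.4), $Z_2$ is decreasing wherever it exceeds $|Z_1|$. Hence $Z_2(r)\le\max_{[0,r]}|Z_1|\le2aX^*$. The bounds on $|\xi|$ and $|D|$ follow.

(ii) This follows from (4.2), part (i) and Lemma 4(iii).

(iii) We may assume $Z_1(r_2)>0$. By (4.4), $Z_1e^{2\int_0^rp}$ is nonincreasing on $[r_1,r_2]$, so $Z_1>0$ there. On this interval, $\eta=1/(i\xi)=a/(Z_2+iZ_1)$ therefore satisfies $\operatorname{Re}\eta\ge0>\operatorname{Im}\eta$. By (4.1), $\eta'=\sigma\eta+\mu r^n-im\eta^2$. Thus
$$
(\operatorname{Re}\eta)'=\sigma\operatorname{Re}\eta+\mu r^n+2m\operatorname{Re}\eta\,\operatorname{Im}\eta\ge\mu r^n .
$$
Integrate over $[r_1,r_2]$ and use $|\xi(r_2)|\le1/\operatorname{Re}\eta(r_2)$. ∎

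The next lemma is the approximate conservation law.

**Lemma 6.** *We have*
$$
h_t+\Big(uh+\frac D2\Big)'=\mathcal E,\qquad\text{where}\qquad|\mathcal E(r,t)|\le\frac1{2\alpha(r)}\int_0^r\alpha\,(\sigma^2-1)\,|D|\,ds. \tag{4.5}
$$

*Proof.* Let $\mathcal Lg=g'+(\sigma+2h)g$. Apply $\partial_t+u\partial_r$ to (4.1), and use $\dot m=-(u'+v)m$ and $nu/r=v-u'$. This gives
$$
\begin{aligned}
\mathcal L\dot\xi&=u'\xi'-u\sigma'\xi-(v-u')h\xi-(u'+v)(\xi'+\sigma\xi+h\xi)\\
&=-v\,\mathcal L\xi-(\sigma u)'\xi .
\end{aligned}
$$
Since $\mathcal L(v\xi)=v\mathcal L\xi+v'\xi$ and $X=\sigma u-v$, we get
$$
\mathcal L(\dot\xi+v\xi)=-X'\xi .
$$
Equation (4.1) also gives $\mathcal L(\xi^2/2)=m\xi-\sigma\xi^2/2$. Put $N=\dot\xi+v\xi+\xi^2/2$. Because $m-X'=\sigma X$,
$$
\mathcal LN=\sigma\,(X\xi-\xi^2/2).
$$
On the other hand, (4.2) gives
$$
\mathcal LD=h\xi+2h(X-\xi)=2i\mu r^n\,(X\xi-\xi^2/2).
$$
The quadratic terms therefore cancel in $G=i\mu N-\frac12r^{-n}\sigma D$. By (2.4),
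$$
\mathcal LG=\tfrac12r^{-n}(\sigma^2-1)D,\qquad\text{that is,}\qquad(aG)'+2h\,aG=\tfrac12\alpha(\sigma^2-1)D .
$$
By (4.3), $aG\to0$ as $r\to0$. Since $\operatorname{Re}h\ge0$, the function $\mathcal E:=r^nG=aG/\alpha$ satisfies the bound in (4.5). Finally, using (4.2) once more,
$$
h_t+(uh)'=i\mu r^n(\dot\xi+v\xi)=i\mu r^nN-\frac{h\xi}2=\mathcal E+\frac{\sigma D-h\xi}2=\mathcal E-\frac{D'}2 .
$$
This proves the lemma. ∎

We next control $D$, and hence the error $\mathcal E$, by an arbitrarily small multiple of the flux $up$.

**Lemma 7.** *For every $\Lambda\ge1$ there is a constant $C_\Lambda$, independent of $\mu$, such that for all $r\ge2$ and $t\ge0$,*
$$
|D(r)|\le e^{-1}|D(r-1)|+\frac{C_\Lambda}{\mu r^n}+C\theta+\frac C\Lambda\int_{r-1}^{r+1}up\,ds. \tag{4.6}
$$
*Here $C$ does not depend on $\Lambda$.*

*Proof.* All terms on the right are nonnegative. We distinguish two cases.

*Case 1: $\int_{r-1}^{r+1}p\ge\Lambda$.* By Lemma 4(ii), $|U'|\le CU$ on $[1,\infty)$. Hence
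$$
|D(r)|\le3X^*(r)\le CU(r)\le C\,(u(s)+\theta)\qquad\text{for }|s-r|\le1 .
$$
Average over $[r-1,r+1]$ against the probability measure proportional to $p(s)\,ds$. This bounds $|D(r)|$ by the last two terms of (4.6).

*Case 2: $\int_{r-1}^{r+1}p<\Lambda$.* Let $\tau=\sigma-n/r$, which is bounded on $[1,\infty)$. By (4.1), $h'+\tau h+h^2=i\mu r^nm$. The real part of this equation involves neither $m$ nor $\mu$:
$$
p'+\tau p+p^2=q^2. \tag{4.7}
$$
Hence $p(s)\exp\int_{r-1}^s(\tau+p)$ is nondecreasing in $s$. So $p(s)\le Ce^\Lambda p(\tilde s)$ for $s\in[r-1,r]$ and $\tilde s\in[r,r+1]$. Integrating in $\tilde s$ gives $p\le C\Lambda e^\Lambda$ on $[r-1,r]$.

Integrating (4.7) over $[r-1,r]$ now gives $\int_{r-1}^r|h|^2\le C_\Lambda$. We have $|h\xi|(s)=|h(s)|^2/(\mu s^n)$ and $\sigma>1$. Therefore (4.2) bounds $|D(r)|$ by the first two terms of (4.6). ∎

## 5. The flux across a trajectory

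**Proposition 8.** *Fix $y>0$ and $0<\varepsilon<1$, and let $\Gamma(t)=\gamma(y,t)$. There is a constant $C=C(d,\mathbf u_0,y,\varepsilon)$ such that, for all $\mu\ge1$, $\ell\ge2$ and $T\ge2$,*
$$
\int_0^T\operatorname{Re}D(\Gamma(t),t)\,dt\le C\,(1+\Gamma(T))^\varepsilon\Big(\mu+\ell\log T+\frac T{\mu\ell^n}\Big). \tag{5.1}
$$

*Proof.* Let $\chi=(1+r)^{-\varepsilon}$ and $w=(1+r)^{-1-\varepsilon}$, so that $\chi'=-\varepsilon w$. Define the nonnegative quantities
$$
P(t)=\int_0^\Gamma\chi p\,dr,\qquad F(t)=\int_0^\Gamma w\,up\,dr,\qquad S(t)=\int_{[1,\Gamma]}w|D|\,dr .
$$
Here and below, an interval with reversed endpoints is empty.

Take the real part of (4.5) and use $d\Gamma/dt=u(\Gamma,t)$. This gives
$$
\frac{dP}{dt}+\varepsilon F+\frac12\chi(\Gamma)\operatorname{Re}D(\Gamma)=-\frac\varepsilon2\int_0^\Gamma w\operatorname{Re}D\,dr+\int_0^\Gamma\chi\operatorname{Re}\mathcal E\,dr .
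$$
The first term on the right is at most $C\theta$ by Lemma 5(i). For the second, use (4.5), Fubini's theorem, the monotonicity of $\chi$, (2.4) and Lemma 5(ii):
$$
\int_0^\Gamma\chi|\mathcal E|\,dr\le C\int_0^\Gamma\chi(s)\max(s^{-1},s^{-2})\,|D(s)|\,ds\le C\mu\theta^{3/2}+CS .
$$
Thus
$$
\frac{dP}{dt}+\varepsilon F+\frac12\chi(\Gamma)\operatorname{Re}D(\Gamma)\le C\theta+C\mu\theta^{3/2}+CS. \tag{5.2}
$$

To estimate $S$, we cover $[1,\Gamma]$ by three intervals. Recall that $|D|\le CU$ and $|U'|\le CU$ for $r\ge1$.

*The interval $[1,\ell]$.* By a dyadic decomposition and Lemma 4(iv),
$$
\int_1^\ell w|D|\le C\sum_{1\le2^j\le\ell}2^{-j}\int_{2^j}^{2^{j+1}}U\le C\ell\theta .
$$

*The interval $[\max(1,\Gamma-1),\Gamma]$.* Its contribution is at most
$$
Cw(\Gamma)U(\Gamma)\le Cw(\Gamma)\frac{d\Gamma}{dt}+C\theta .
$$

*The interval $[\ell,\Gamma-1]$.* Multiply (4.6) by $w(r)$ and integrate. We have $w(r)\le w(r-1)$, and $w(r)\le4w(s)$ for $|s-r|\le1$. Also $[r-1,r+1]\subset[1,\Gamma]$ for every $r$ in this interval. So the contribution is at most
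$$
e^{-1}S+\frac{C_\Lambda}{\mu\ell^n}+C\theta+\frac C\Lambda F .
$$

Adding the three bounds and absorbing $e^{-1}S$ yields
$$
S\le\frac C\Lambda F+\frac{C_\Lambda}{\mu\ell^n}+C\ell\theta+Cw(\Gamma)\frac{d\Gamma}{dt}.
$$
Insert this in (5.2). Fix $\Lambda$, independently of $\mu,\ell,T$, so large that the resulting multiple of $F$ is at most $\varepsilon F$.

Now integrate over $[0,T]$. We have $P(T)\ge0$, and
$$
P(0)\le3\mu\int_0^yr^nX^*(r,0)\,dr\le C\mu,\qquad\int_0^Tw(\Gamma)\frac{d\Gamma}{dt}\,dt\le\frac1\varepsilon,\qquad\int_0^\infty\theta^{3/2}dt=2 .
$$
Choose $C_0$ as in Lemma 5(i), so that $\operatorname{Re}D+C_0\theta\ge0$. We obtain
$$
\int_0^T\chi(\Gamma)\big(\operatorname{Re}D(\Gamma)+C_0\theta\big)\,dt\le C\Big(\mu+\ell\log T+\frac T{\mu\ell^n}\Big).
$$
Since $\Gamma$ is nondecreasing, $\chi(\Gamma(t))\ge\chi(\Gamma(T))$ for $t\le T$. This gives (5.1). ∎

## 6. Proof of blow-up

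Suppose that $T^*=\infty$ and that $m_0$ is negative somewhere. Choose $0<y_0<y_1<y_2<y_3$ with $m_0<0$ on $[y_0,y_3]$. Write
$$
\gamma_j(t)=\gamma(y_j,t),\qquad J_j(t)=J(y_j,t),\qquad\Gamma=\gamma_2,\qquad V(t)=\int_{\gamma_1}^{\gamma_2}r^n\,dr .
$$
Constants may now depend on the $y_j$. By (2.2), (2.5) and Lemma 4, the functions $u$ and $v$ are bounded on $[y_0,\infty)\times[0,\infty)$. In particular $y_j\le\gamma_j(t)\le C(1+t)$.

**Step 1: polynomial bounds on the Jacobian.** For $y_0\le y<\tilde y\le y_3$, equations (2.1) and (2.3) and the inequality $u\ge0$ give
$$
\partial_t\log\frac{J(\tilde y,t)}{J(y,t)}=v(\gamma(\tilde y,t),t)-v(\gamma(y,t),t)=\int_{\gamma(y,t)}^{\gamma(\tilde y,t)}(u-m)\,dr\ge\int_{\gamma(y,t)}^{\gamma(\tilde y,t)}|m|\,dr. \tag{6.1}
$$
Since $J(\cdot,0)=1$, the function $J(\cdot,t)$ is nondecreasing on $[y_0,y_3]$. Using (2.3) and (6.1) again,
$$
\frac1{J_1}\int_{y_0}^{y_1}|m_0|\,dy\le\int_{y_0}^{y_1}\frac{|m_0|}J\,dy=\int_{\gamma_0}^{\gamma_1}|m|\,dr\le v(\gamma_1,t)-v(\gamma_0,t)\le C .
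$$
Similarly,
$$
J_2\int_{y_2}^{y_3}y^n\,dy\le\int_{y_2}^{y_3}Jy^n\,dy=\int_{\gamma_2}^{\gamma_3}r^n\,dr\le C(1+t)^d .
$$
Therefore
$$
c\le J_1(t)\le J_2(t)\le C(1+t)^d. \tag{6.2}
$$

**Step 2: a lower bound for $\Gamma$.** By (2.3), the quantity
$$
\kappa=\int_{\gamma_1}^{\gamma_2}\sqrt{|m|r^n}\,dr=\int_{y_1}^{y_2}\sqrt{|m_0|y^n}\,dy>0
$$
does not depend on time. By Cauchy–Schwarz, $\kappa^2\le V\int_{\gamma_1}^{\gamma_2}|m|\,dr$. Hence (6.1) and (6.2) give, for $T\ge2$,
$$
\int_0^T\frac{dt}{V(t)}\le\kappa^{-2}\log\frac{J_2(T)}{J_1(T)}\le C\log T. \tag{6.3}
$$
Since $V(t)\le\Gamma(T)^d$ for $t\le T$, it follows that
$$
\Gamma(T)\ge c\,(T/\log T)^{1/d}. \tag{6.4}
$$

**Step 3: an upper bound for $\Gamma$.** We have $X=\sigma u-v\ge u-v$. So, by (2.3) and (6.2),
$$
\int_0^TX(\Gamma(t),t)\,dt\ge\Gamma(T)-y_2-\log J_2(T)\ge\Gamma(T)-C\log T .
$$
Apply Lemma 5(iii) on $[\gamma_1,\gamma_2]$ and use (6.3). For every $\mu\ge1$,
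$$
\int_0^T\operatorname{Re}\xi(\Gamma(t),t)\,dt\le\frac1\mu\int_0^T\frac{dt}{V(t)}\le C\log T .
$$
Since $D=X-\xi$, we conclude that
$$
\int_0^T\operatorname{Re}D(\Gamma(t),t)\,dt\ge\Gamma(T)-C\log T,
$$
with $C$ independent of $\mu$.

For large $T$, apply Proposition 8 with
$$
y=y_2,\qquad\varepsilon=\frac1{2(d+1)},\qquad\mu=\ell=T^{1/(d+1)} .
$$
Then $T/(\mu\ell^n)=T^{1/(d+1)}$, and we obtain
$$
(1+\Gamma(T))^{1-\varepsilon}\le C\,T^{1/(d+1)}\log T. \tag{6.5}
$$
Because $(1-\varepsilon)/d>1/(d+1)$, the bounds (6.4) and (6.5) are incompatible as $T\to\infty$.

Thus $T^*=\infty$ implies $m_0\ge0$. Together with Section 3, this proves Theorem 1. ∎

## 7. Proof of Corollary 2

Part 1 follows from Theorem 1, because $m_0=\phi_0'$.

For part 2, the condition $m_0\ge0$ defines a closed convex cone. It remains to show that its interior is empty. Take $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$. The radial fields
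$$
\mathbf g_R=R^{-n/2}\,\psi(|x|-R)\,\frac{x}{|x|},\qquad R\ge2,
$$
are bounded in $H^{k-2}$. For any radial $\mathbf u_0\in H^k$ we have $\mathbf m_0\in H^1$, so
$$
R^nm_0(R)^2\le\int_R^\infty\big(m_0^2+(m_0')^2\big)r^n\,dr\longrightarrow0\qquad(R\to\infty).
$$
Given $\delta>0$, the datum $\mathbf u_0-\delta(1-\Delta)^{-1}\mathbf g_R$ lies within $C\delta$ of $\mathbf u_0$ in $H^k$. For large $R$ its momentum is negative at $r=R$, so its solution blows up by Theorem 1. ∎
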